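\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{An Explicit Algebraic Construction\\ for the No-$(k+1)$-in-Line Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The no-$(k+1)$-in-line problem concerns the largest size $f_k(n)$ of a subset of the $n\times n$ grid with at most $k$ points on each line. Kov\'acs, Nagy and Szab\'o proved lower bounds slightly above $(k-2)n$ for even $k$ and $(k-3)n$ for odd $k$, for large $n$, by analysing random unions of modular hyperbolae. It has since been shown, using pseudorandom hypergraph matchings, that $f_k(n)=kn$ for $k\ge3$ and large $n$.

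In this paper, we give a short and elementary proof of the theorem of Kov\'acs, Nagy and Szab\'o, in the stronger form $f_k(n)\ge(k-1-o(1))n$ for even $k$ and $f_k(n)\ge(k-\frac32-o(1))n$ for odd $k$. The construction is explicit. Its building block consists of two hyperbolae and an ellipse over $\F_p$ which together have at most three points on each row, column and diagonal.
\end{abstract}

\section{Introduction}

A planar point set is called \emph{no-$(k+1)$-in-line} if every line contains at most $k$ of its points. The search for large subsets of the square grid with this property began with a chessboard puzzle of Dudeney, which corresponds to $k=2$. Its history is told in the book of Brass, Moser and Pach \cite{BMP}.

\begin{definition}
We write $f_k(n)$ for the largest cardinality of a no-$(k+1)$-in-line subset of $\{0,1,\dots,n-1\}^2$.
\end{definition}

Counting row by row gives $f_k(n)\le kn$. Erd\H os (see \cite{Roth}) obtained $f_2(n)\ge(1-o(1))n$ from a parabola modulo a prime $p$. Hall, Jackson, Sudbery and Wild \cite{HJSW} raised the constant to $\frac32$ by placing a modular hyperbola in a $2p\times2p$ grid. For general $k$, Kov\'acs, Nagy and Szab\'o proved the following as the main result of \cite{KNS}.

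\begin{theorem}[Kov\'acs, Nagy, Szab\'o {\cite[Theorem 1.5]{KNS}}]\label{thm:KNS}
Let $k\ge2$, and let $n$ be sufficiently large in terms of $k$. Then
\begin{align*}
kn-2n<\left(1-\frac2k+\frac{6}{k\sqrt{\pi k+14}}-\frac{2}{k(k+2)}\right)kn&\le f_k(n)\le kn &&\text{if }2\mid k,\\
kn-3n<\left(1-\frac3k+\frac{10}{k\sqrt{\pi k+7}}-\frac{6}{k(k+1)}\right)kn&\le f_k(n)\le kn &&\text{if }2\nmid k.
\end{align*}
\end{theorem}

They take $\lfloor k/2\rfloor$ random hyperbolae $xy\equiv c\pmod p$ in a $2p\times2p$ grid, observe that only lines of slope $\pm1$ can carry too many points, and delete the surplus. Most of the work lies in estimating the expected surplus, by means of binomial sums, Stirling's formula and a computer check.

The equality $f_k(n)=kn$ was proved by the same authors \cite{KNS1} for $n\ge k\ge C\sqrt{n\log n}$ with a suitable constant $C$, and by Grebennikov and Kwan \cite{GK} for $n\ge k\ge10^{37}$. It is now known to hold much more generally.

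\begin{theorem}[Ghosal, Goenka, Grebennikov, Keevash, Kwan, Pham \cite{GGGKKP}]\label{thm:exact}
There is a constant $n_0$ such that $f_k(n)=kn$ whenever $k\ge3$ and $n\ge\max\{n_0,k\}$.
\end{theorem}

For $k\ge3$, Theorem~\ref{thm:KNS} already follows from the approximate version of this result in \cite[Section 3]{GGGKKP}. That argument is short, but it rests on the theorem of Ehard, Glock and Joos \cite{EGJ} on pseudorandom hypergraph matchings, and so on the semi-random method.

Our objective is a proof of Theorem~\ref{thm:KNS} which needs neither probability nor machine computation. We use only textbook properties of conics and, to pass from $2p$ to general $n$, the prime number theorem. We prove the following stronger statement.

\begin{theorem}\label{thm:main}
For $k\ge2$, let
\[
\delta_k=\begin{cases}
0&\text{if }k\equiv0\pmod6,\\
1&\text{if }k\equiv1,2,4\pmod6,\\
3/2&\text{if }k\equiv3,5\pmod6.
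\end{cases}
\]
Then $f_k(2p)\ge2(k-\delta_k)(p-1)-2k^2$ for every prime $p>k$. Consequently, for fixed $k$, we have $f_k(n)\ge(k-\delta_k-o(1))n$ as $n\to\infty$.
\end{theorem}

The $2p\times2p$ grid is taken from \cite{HJSW}. The use of $\lfloor k/2\rfloor$ conics in it, with the resulting case distinction by slope, is taken from \cite{KNS}. What we add is the choice of the conics. We arrange that a row, column or diagonal which meets one conic twice misses a partner conic, so that there is no surplus to estimate. The mechanism is familiar from quadratic twists: multiplication by a non-square exchanges the non-zero squares with the non-squares.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} introduces the conics and describes how they pair up. Section~\ref{sec:general} contains the construction and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:KNS}. Section~\ref{sec:better} is not needed for these; it gives a variant which is asymptotically optimal for every even $k\ge6$. We close with some comments in Section~\ref{sec:conclusion}.

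\section{Preliminaries}\label{sec:prelim}

From now on, $p$ is an odd prime, and we identify $\F_p$ with $\{0,1,\dots,p-1\}$. A line of $\F_p^2$ is \emph{axis-parallel} if its slope is $0$ or $\infty$, and \emph{diagonal} if its slope is $\pm1$.

\subsection{The grid and its secants}

We work in the grid $\cG=\{0,1,\dots,2p-1\}^2$, which consists of four translates of $\F_p^2$, called \emph{quadrants}. A \emph{secant} is a Euclidean line $\ell$ through at least two points of $\cG$. Its integer points form a set $P+\Z w$, where the coordinates of $w$ are coprime. Hence they reduce modulo $p$ to a line of $\F_p^2$, which we denote by $\bar\ell$. If $\ell$ has slope $0$, $\infty$, $+1$ or $-1$, then $\bar\ell$ has the same slope.

The four points of $\cG$ with a given reduction are the vertices of an axis-parallel square. This gives the following observation, which goes back to \cite{HJSW}.

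\begin{observation}\label{obs:lift}
At most two points of $\ell\cap\cG$ have the same reduction modulo $p$. If two do, then $\ell$ has slope $0$, $\infty$ or $\pm1$. For slope $+1$ they lie in the lower left and upper right quadrants, and for slope $-1$ in the lower right and upper left quadrants.
\end{observation}

\subsection{A family of conics}

\begin{definition}[The conics $C(a,b)$]
For $a,b\in\F_p$ with $N:=a^2+b^2\ne0$, let
\[
C(a,b):=\{(x,y)\in\F_p^2:\ a(x^2-y^2)+2bxy=N\}.
\]
We call $C(a,b)$ a \emph{hyperbola} if $N$ is a square in $\F_p$, and an \emph{ellipse} otherwise.
\end{definition}

Recall that a non-degenerate conic in the projective plane over $\F_p$ has $p+1$ points, no three of them collinear, and that two such conics with non-proportional equations have at most four common points (see, for example, \cite{Hirschfeld}).

\begin{observation}\label{obs:conic}
The set $C(a,b)$ has at least $p-1$ points, and at most two on any line of $\F_p^2$. If $(a,b)\ne(a',b')$, then $|C(a,b)\cap C(a',b')|\le4$.
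\end{observation}

\begin{proof}
The form $a(x^2-y^2)+2bxy-Nz^2$ has determinant $N^2\ne0$. So it defines a non-degenerate conic, and at most two points of this conic are at infinity. If two such forms are proportional, say $(a',b',N')=\lambda(a,b,N)$, then also $N'=\lambda^2N$, whence $\lambda=1$.
\end{proof}

The next lemma is the key to the construction.

\begin{lemma}[Complementary conics]\label{lem:pair}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item An axis-parallel line contains at most one point of $C(0,b)$. It contains at most two points of the union of a hyperbola $C(a,b)$ and an ellipse $C(a,b')$.
\item A diagonal line contains at most one point of $C(a,0)$. It contains at most two points of the union of a hyperbola $C(a,b)$ and an ellipse $C(a',b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $C(0,b)$ has equation $2xy=b$ with $b\ne0$. In the second claim we have $a\ne0$, since $N':=a^2+b'^2$ is a non-square. After multiplying by $a$ and completing the square, the equation of $C(a,b)$ takes either of the forms
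\[
(ay-bx)^2=N(x^2-a),\qquad (ax+by)^2=N(y^2+a),
\]
and likewise for $C(a,b')$ with $b'$ and $N'$. Consider a vertical line $x=x_0$ and use the first form. If $x_0^2=a$, then each conic has one point on the line. Otherwise one of $N(x_0^2-a)$ and $N'(x_0^2-a)$ is a non-square, so the line misses one conic and has at most two points on the other. Horizontal lines are treated in the same way with the second form.

(b) The invertible linear map $(x,y)\mapsto(u,v)=(x+y,x-y)$ takes diagonal lines to axis-parallel lines. As $uv=x^2-y^2$ and $u^2-v^2=4xy$, it takes $C(a,b)$ onto $C(2b,2a)$. This replaces $N$ by $4N$, so hyperbolae go to hyperbolae and ellipses to ellipses. Now apply (a).
\end{proof}

\section{Explicit algebraic construction for every \texorpdfstring{$k$}{k}}\label{sec:general}

Let $k\ge2$, and let $p>k$ be a prime. Fix $r\in\F_p$ such that $1+r^2$ is a non-square. Such an $r$ exists, since the least positive quadratic non-residue is one more than a square modulo $p$. Note that $r\ne0$. For $j\in\{1,\dots,p-1\}$, we define a \emph{triple} of conics by
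\[
A_j:=C(0,jr),\qquad B_j:=C(j,0),\qquad E_j:=C(j,jr).
\]
These $3(p-1)$ parameter pairs are distinct. The conics $A_j$ and $B_j$ are hyperbolae, while $E_j$ is an ellipse. Hence Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:triple}
\begin{aligned}
|L\cap A_j|&\le1,\quad&|L\cap(B_j\cup E_j)|&\le2\quad&&\text{if $L$ is axis-parallel},\\
|L\cap B_j|&\le1,\quad&|L\cap(A_j\cup E_j)|&\le2\quad&&\text{if $L$ is diagonal}.
\end{aligned}
\end{equation}
In both cases, $L$ contains at most three points of the triple. When $6\mid k$, we simply copy $k/6$ triples into each quadrant of $\cG$. In general, we also use an incomplete triple, one conic of which is thinned out in the upper quadrants.

\begin{construction}[Construction from triples of conics]\label{con}
Write $t:=\lfloor k/2\rfloor=3q+s$ with $s\in\{0,1,2\}$. Let $T:=\bigcup_{j=1}^q(A_j\cup B_j\cup E_j)$ and
\[
(U,V):=\begin{cases}
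(T,\ \emptyset)&\text{if }s=0,\\
(T,\ A_{q+1})&\text{if }s=1,\\
(T\cup B_{q+1},\ E_{q+1})&\text{if }s=2.
\end{cases}
\]
For even $k$, let $V^+=V^-=\emptyset$. For odd $k$, form $V^+$ by taking one point of $V$ from each line of $\F_p^2$ of slope $+1$ that meets $V$, and form $V^-$ likewise for slope $-1$. Let $\cP_k\subseteq\cG$ be the set whose four quadrants are filled as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|}
\hline U\cup V^-&U\cup V^+\\
\hline U\cup V&U\cup V\\
\hline
\end{array}
\]
\end{construction}

\begin{lemma}[Lines and size]\label{lem:size}
The set $\cP_k$ is no-$(k+1)$-in-line, and
\[
|\cP_k|\ge2(k-\delta_k)(p-1)-2k^2.
\]
\end{lemma}

\begin{proof}
Every line $L$ of $\F_p^2$ satisfies
\begin{equation}\label{eq:lines}
\begin{aligned}
|L\cap(U\cup V)|&\le t&&\text{if $L$ is axis-parallel},\\
2|L\cap U|+|L\cap V|&\le2t&&\text{if $L$ is diagonal},\\
|L\cap(U\cup V)|&\le2t&&\text{always}.
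\end{aligned}
\end{equation}
The first bound follows from \eqref{eq:triple}. For the second, \eqref{eq:triple} gives $|L\cap U|\le t$ if $s=0$, in which case $V$ is empty, and $|L\cap U|\le t-1$ if $s\ne0$, in which case $|L\cap V|\le2$. The third holds because $U\cup V$ is a union of $t$ conics.

Now let $\ell$ be a secant. In each of the following cases we combine Observation~\ref{obs:lift} with \eqref{eq:lines}.

\begin{description}[leftmargin=1em]
\item[Case 1: $\ell$ is horizontal or vertical.]
Then $|\ell\cap\cP_k|\le2|\bar\ell\cap(U\cup V)|\le2t\le k$.

\item[Case 2: $\ell$ has slope $\pm1$.]
If two points of $\ell\cap\cP_k$ have the same reduction, then this reduction lies in $U\cup V^\pm$, where the sign is that of the slope. Therefore
\[
|\ell\cap\cP_k|\le|\bar\ell\cap(U\cup V)|+|\bar\ell\cap(U\cup V^\pm)|\le2t+|\bar\ell\cap V^\pm|\le k.
\]

\item[Case 3: $\ell$ has any other slope.]
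The points of $\ell\cap\cP_k$ have distinct reductions, so $|\ell\cap\cP_k|\le|\bar\ell\cap(U\cup V)|\le2t\le k$.
\end{description}

We count the points with Observation~\ref{obs:conic}. If $s=0$, then the four quadrants hold $4t$ full conics in total, each with at least $p-1$ points. If $s\ne0$, then they hold $4t-2$ full conics, and for odd $k$ a further $|V^+|+|V^-|\ge|V|\ge p-1$ points. So, counted with multiplicity, the number of points is at least $4t(p-1)$ if $k\equiv0,1$, at least $(4t-2)(p-1)$ if $k\equiv2,4$, and at least $(4t-1)(p-1)$ if $k\equiv3,5\pmod6$. Each of these equals $2(k-\delta_k)(p-1)$. Common points of two conics cause an overcount of at most $4\binom t2$ in each quadrant, and $16\binom t2\le2k^2$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:size}. For the second, let $p$ be the largest prime with $2p\le n$. Then $f_k(n)\ge f_k(2p)$, and $2p=(1-o(1))n$ by the prime number theorem.
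\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KNS}]
We have already noted that $f_k(n)\le kn$. The required lower bounds are $(k-2+\alpha_k)n$ for even $k$ and $(k-3+\beta_k)n$ for odd $k$, where
\[
\alpha_k:=\frac{6}{\sqrt{\pi k+14}}-\frac2{k+2},\qquad
\beta_k:=\frac{10}{\sqrt{\pi k+7}}-\frac6{k+1}.
\]
These numbers are positive, as $\pi k+14<9(k+2)^2$ and $\pi k+7<2(k+1)^2$ for $k\ge2$. This gives the strict inequalities in the statement. We have $\delta_k\le1$ for even $k$ and $\delta_k\le\frac32$ for odd $k$, so by Theorem~\ref{thm:main} it remains to check that $\alpha_k<1$ and $\beta_k<\frac32$. The former is equivalent to $(\pi k+14)(k+4)^2>36(k+2)^2$, which holds because
\[
(3k+14)(k+4)^2-36(k+2)^2=3k^3+2k^2+16k+80>0.
\]
For the latter, put $z:=(3k+3)^{-1/2}$. Then $\beta_k<10z-18z^2\le\frac{25}{18}<\frac32$.
\end{proof}

\begin{remark}
For $p=7$ and $r=3$, the triple $A_1,B_1,E_1$ consists of the following $20$ points, with the origin at the lower left.
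\[
\begin{array}{ccccccc}
\cdot&\cdot&A&B&B&\cdot&\cdot\\
E&A&\cdot&\cdot&\cdot&E&\cdot\\
\cdot&\cdot&\cdot&A&\cdot&E&E\\
\cdot&E&E&\cdot&A&\cdot&\cdot\\
E&\cdot&E&\cdot&\cdot&\cdot&A\\
\cdot&\cdot&\cdot&B&B&A&\cdot\\
\cdot&B&\cdot&\cdot&\cdot&\cdot&B
\end{array}
\]
Four copies of this pattern form a no-$7$-in-line set of $80$ points in the $14\times14$ grid, where the upper bound is $84$.
\end{remark}

\section{A better construction for even \texorpdfstring{$k\ge6$}{k at least 6}}\label{sec:better}

Theorem~\ref{thm:main} is asymptotically sharp when $6\mid k$. Two further building blocks extend this to all even $k\ge6$.

\begin{theorem}\label{thm:even}
Let $k\ge6$ be even, and let $p>k$ be a prime. There are $k/2$ conics $C(a,b)$ whose union, copied into all four quadrants of $\cG$, is a no-$(k+1)$-in-line set of size at least $2k(p-1)-2k^2$.
\end{theorem}

\begin{proof}
Call a family of $m$ conics with distinct parameter pairs \emph{balanced} if its union has at most $m$ points on each axis-parallel or diagonal line. Every triple is balanced by \eqref{eq:triple}. Consider the sequences
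\begin{gather*}
C(4r,4),\quad C(3,4),\quad C(3,3r),\quad C(4r,3r);\\
C(4r,0),\quad C(4r,4),\quad C(3,4),\quad C(3,3r),\quad C(0,3r).
\end{gather*}
Since $p>5$ and $3^2+4^2=5^2$, ellipses and hyperbolae alternate in both. In particular $4r\ne3$, so no parameter pair is repeated within a sequence. Grouping by the first parameter splits either sequence into pairs of an ellipse and a hyperbola, except that $C(0,3r)$ is left alone. Grouping by the second parameter does the same, except that $C(4r,0)$ is left alone. By Lemma~\ref{lem:pair}, both families are balanced.

Write $t=k/2=3q+m$ with $q\ge0$ and $m\in\{3,4,5\}$, and take one of the above balanced families of size $m$. At most five of the $p-1$ triples share a parameter pair with it, and $p-6\ge q$. Adding $q$ of the other triples gives a balanced family of $t$ conics. Let $U$ be its union, and let $V=V^+=V^-=\emptyset$. Then \eqref{eq:lines} holds, and the rest of the proof of Lemma~\ref{lem:size} applies as in the case $s=0$.
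\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For $k\ge3$ and large $n$, our bounds are weaker than Theorem~\ref{thm:exact}; their interest lies in the explicit construction and its short verification. Besides Theorem~\ref{thm:KNS}, the paper \cite{KNS} lists finer bounds for $2\le k\le22$. Theorem~\ref{thm:main} matches or exceeds these for $4\le k\le22$, but not for $k=2$ or $k=3$.

Theorem~\ref{thm:even} shows that unions of conics modulo a prime give $(k-o(1))n$ points for every even $k\ge6$. It would be interesting to find equally explicit sets of this size for $k=4$, or for some odd $k\ge3$.

\end{document}
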